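\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Gaps of the Dirichlet spectrum near $7.26$]{Gaps and boundary of the one-dimensional Dirichlet spectrum near $7.26$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the origin $c_D$ of the largest half-line contained in the one-dimensional Dirichlet spectrum $\cD$. This number is the analogue of Freiman's constant, and the best lower bound known for it is $5.9596\ldots$. We exhibit two gaps of $\cD$ near $7.26$ and obtain $c_D>7.268589$. We also show that the boundary of $\cD$ has Hausdorff dimension greater than $1/8$ in every right neighborhood of the upper endpoint of the second gap. The same statements hold for the Mordell--Gruber spectrum of the plane. The exact value of $c_D$ remains open.
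\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Dirichlet spectrum}

The Dirichlet spectrum measures how far Dirichlet's approximation theorem can be improved for an individual real number. Let $x=[a_0;a_1,a_2,\dots]$ be irrational, and write $\|\cdot\|$ for the distance to the nearest integer. It is classical (see \cite{DS}) that
$$\limsup_{T\to\infty}\ T\min_{1\le q\le T}\|qx\|=\frac{d(x)}{1+d(x)},$$
where
$$d(x)=\limsup_{n\to\infty}\ [a_n;a_{n-1},\dots,a_1]\cdot[a_{n+1};a_{n+2},\dots].$$
As in \cite{La}, we call the set of finite values of $d$ the \emph{Dirichlet spectrum}. To describe it symbolically, put
$$\delta_n(\omega)=[\omega_n;\omega_{n-1},\omega_{n-2},\dots]\cdot[\omega_{n+1};\omega_{n+2},\dots]$$
for $\omega\in(\mathbb{N}^*)^{\mathbb{Z}}$. The Dirichlet spectrum is then
$$\cD=\Big\{\limsup_{n\to\infty}\delta_n(\omega)<\infty\ \Big|\ \omega\in(\mathbb{N}^*)^{\mathbb{Z}}\Big\}.$$

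\subsection{The Mordell--Gruber spectrum}

Replacing the upper limit by the supremum $\Delta(\omega)=\sup_{n\in\mathbb{Z}}\delta_n(\omega)$, we get a second set
$$\cG=\big\{\Delta(\omega)<\infty\ \big|\ \omega\in(\mathbb{N}^*)^{\mathbb{Z}}\big\}.$$
After the change of variable $t\mapsto t/(1+t)$, and apart from the value $1$, this is the \emph{Mordell--Gruber spectrum} of the plane. It records the size of the largest centered rectangles, with sides parallel to the axes, that avoid the nonzero points of a lattice; see \cite{SW}. We will only use the symbolic definitions. The sets $\cD\subset\cG$ are the multiplicative counterparts of the Lagrange and Markov spectra, for which we refer to \cite{CF}.

\subsection{Rays and gaps}

Hall \cite{Ha} proved that the Lagrange and Markov spectra contain a half-line, and Freiman \cite{Fr} found its origin $4.5278\ldots$. The corresponding problem for the Dirichlet spectrum is to find
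$$c_D=\inf\{c\in\mathbb{R}:[c,\infty)\subset\cD\}.$$
Divi\v{s} and Nov\'ak \cite{DN} showed that $c_D\le 12+8\sqrt2$. Ivanov, who had described the lower part of $\cD$ in \cite{Iv1}, proved in \cite{Iv2} that
$$5.8541\ldots=\frac{5+3\sqrt5}{2}\le c_D\le 10+6\sqrt2=18.4852\ldots.$$
These estimates stood until 2026. The upper bound was then lowered by Peng, Wang and Wang (see \cite{La}) and by Lavrov \cite{La}. Lavrov also found a new gap by a computer-assisted search, and obtained
$$5.9596\ldots\le c_D\le 18.4809\ldots.$$

More is known about the Lagrange and Markov spectra just below their ray. Berstein \cite{Be} found gaps near $4.521$, and Yamada \cite{Ya} has shown that the spectra contain intervals in that region. Jeffreys, Matheus and Moreira \cite{JMM} used renormalization at the endpoint of a gap to produce infinitely many other gaps. Erazo, Matheus and Moreira \cite{EMM} developed this idea and proved that the boundaries of both spectra have positive Hausdorff dimension near several such endpoints. Their criterion asks that the two periodic tails of the endpoint have multiplicatively independent multipliers.

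In this article we find gaps of $\cD$ far above the known ones. Set
$$\eta=[0;1,4,\overline{1,5}]=\frac{15-3\sqrt5}{10}=0.8291796\ldots$$
and consider the following elements of $\mathbb{Q}(\sqrt5)$:
\begin{align*}
\nu_1&=[2;1,1,1,1,3,1,1,3+\eta]\cdot[2;1,3,1,1,2,2+\eta]=7.260021\ldots,\\
\mu_1&=[2;1,1,1,1,3+\eta]\cdot[2;1,3,1,1,1,1,3+\eta]=7.261023\ldots,\\
\mu_2&=[2;1,1,1,1,2,2,2+\eta]\cdot[2;1,3,1,1,2,1,3+\eta]=7.268589\ldots.
\end{align*}

Our first theorem describes two gaps.

\begin{theorem}\label{teo1}
The numbers $\nu_1$, $\mu_1$ and $\mu_2$ belong to $\cD$, and the intervals
$$(\nu_1,\mu_1)\qquad\text{and}\qquad(7.268583,\ \mu_2)$$
contain no point of $\cG$. In particular, $(\nu_1,\mu_1)$ is a maximal gap of both $\cD$ and $\cG$.
\end{theorem}

Our second theorem shows that the gaps do not stop at $\mu_2$. We write $HD$ for Hausdorff dimension.

\begin{theorem}\label{teo2}
For every $\epsilon>0$,
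$$HD\big(\partial\cD\cap\partial\cG\cap(\mu_2,\mu_2+\epsilon)\big)>\frac18 .$$
\end{theorem}

\begin{corollary}
We have $c_D>\mu_2>7.268589$. Equivalently, if every number in $[c,1]$ is of the form $\limsup_{T\to\infty}T\min_{1\le q\le T}\|qx\|$, then $c>0.87906$.
\end{corollary}

In the second normalization, the previous lower bound was $0.8563\ldots$. Our results do not determine $c_D$, and they say nothing about upper bounds for it.

Theorem \ref{teo1} is proved by successively excluding central words, which is the method of Berstein and Freiman. The main point is the choice of level: between $7.26$ and $7.27$, all values come from a single central word. For Theorem \ref{teo2} we follow \cite{JMM,EMM} in renormalizing at the endpoint of a gap. Both tails of $\mu_2$ have period $15$, so the independence condition of \cite{EMM} fails. We use instead that very few continuations are allowed near this period. This forces the two sides of a sequence to copy each other.

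No computer search is needed. Every decimal bound below comes from evaluating a short continued fraction and rounding in the safe direction.

\section{Preliminaries}

\subsection{Tails and extremal sequences}

A \emph{tail} of $\omega$ is a number of the form $[0;\omega_n,\omega_{n+1},\dots]$ or $[0;\omega_n,\omega_{n-1},\dots]$. Words are read in the direction of the tail. Thus the first of these tails \emph{begins with} $\omega_n\omega_{n+1}\dots$ and \emph{follows} the digit $\omega_{n-1}$. All digits will be less than $10$, so we write words without commas.

We say that $\omega$ is \emph{extremal for} $t$ if $\delta_0(\omega)=\Delta(\omega)=t$.

\begin{lemma}\label{extremal}
Every $t\in\cD\cup\cG$ has an extremal sequence. In particular $\cD\subset\cG$.
\end{lemma}

\begin{proof}
Take a sequence $\omega$ defining $t$ and indices $n_k$ with $\delta_{n_k}(\omega)\to t$. If $t$ is defined by an upper limit, take $n_k\to\infty$. Since $\omega_n<\delta_n(\omega)$, the digits near the positions $n_k$ are bounded. Any limit point of the shifted sequences $(\omega_{n+n_k})_{n\in\mathbb{Z}}$ is extremal for $t$.
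\end{proof}

\subsection{Forbidden words}

From now on we work in
$$\Sigma=\{\omega\in(\mathbb{N}^*)^{\mathbb{Z}}:\Delta(\omega)\le 7.27\}.$$
This set is invariant under the shift and under reversal. Hence every statement about words in $\Sigma$ holds in both directions.

\begin{lemma}\label{words}
Every $\omega\in\Sigma$ has the following properties.
\begin{itemize}
\item[(a)] All digits are at most $5$, and both neighbors of a digit $3$, $4$ or $5$ equal $1$.
\item[(b)] Every digit at distance two from a $5$ is $4$ or $5$.
\item[(c)] The word $411$ is always followed by $13$ or $14$.
\end{itemize}
In particular, the words $115$, $2114$, $3114$ and $11114$ do not occur.
\end{lemma}

\begin{proof}
Fix $n$ and put $A=\omega_n$, $u=[\omega_{n-1};\omega_{n-2},\dots]$ and $v=[\omega_{n+1};\omega_{n+2},\dots]$. Then $\delta_n=Av+v/u$ and $\delta_{n-1}=Au+u/v$. The first is at least $Av+1$ if $v\ge u$, and the second is at least $Av+1$ if $u\geq v$. Therefore
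\begin{equation}\label{Av}
Av\le 6.27 .
\end{equation}

It follows that all digits are at most $6$. So $v>8/7$, and \eqref{Av} gives $A\le5$. Consequently all tails lie in $(1/6,6/7)$. If $A\ge3$, then $v\le 2.09<2+1/6$, and so $\omega_{n+1}=1$. This proves (a).

If $A=5$, then $v\le1.254$. Hence $[\omega_{n+2};\omega_{n+3},\dots]=1/(v-1)>3.93>3+6/7$, which proves (b).

Suppose that $\omega_n\omega_{n+1}\omega_{n+2}=411$, and let $z$ be the tail after this word. Then $1+1/(1+z)=v\le1.5675$, so $z>3/4$. Thus $z$ begins with $1c$ for some $c\ge3$, and $c\ne5$ by (b). This proves (c). The last assertion follows by reading (b) and (c) backwards.
\end{proof}

\subsection{Bounds for tails}

Let $\xi=[0;\overline{1,5}]=0.8541019\ldots$, so that $\eta=[0;1,4+\xi]$. For a word $a_1\dots a_n$ we abbreviate
$$\br{a_1\dots a_n}=[0;a_1,\dots,a_{n-1},a_n+\eta].$$
All tails of an element of $\Sigma$ are at most $\xi$. Lemma \ref{words} gives three further facts.
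\begin{itemize}
\item A tail that follows a digit $1$, $2$ or $3$ does not begin with $15$. So it is at most $\eta$.
\item A tail that follows a $2$ begins with $1$ or $2$. So it is at least $\br{2}$.
\item A tail that follows a $2$ or a $3$ does not begin with $114$ or $115$. So if it begins with $1$, it is at least $\br{113}$.
\end{itemize}
Applying the decreasing maps $s\mapsto1/(a+s)$ to these bounds, we find that a tail beginning with a given word lies in the interval shown in Table \ref{tails}.

\begin{table}[ht]
$$\begin{array}{l|l|l}
\text{word}&\text{interval}&\text{contained in}\\ \hline
21&[\br{2},\br{2113}]&[0.353459,\ 0.390970]\\
22&[\br{222},\br{22}]&[0.412386,\ 0.424907]\\
113&[\br{113},\br{113113}]&[0.557747,\ 0.561611]\\
112&[\br{112},\br{1122}]&[0.575093,\ 0.587613]\\
11113&[\br{11113},\br{11113113}]&[0.609031,\ 0.609621]\\
111121&[\br{11112},\br{11112113}]&[0.611664,\ 0.612668]\\
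111122&[\br{1111222},\br{111122}]&[0.613223,\ 0.613544]\\
122&[\br{122},\br{1222}]&[0.701800,\ 0.708022]\\
121&[\br{12113},\br{12}]&[0.718923,\ 0.738848]\\
13&[\br{13113},\br{13}]&[0.780593,\ 0.792926]
\end{array}$$
\caption{Bounds for the tails of sequences in $\Sigma$.}\label{tails}
\end{table}

Two more bounds will be useful. First,
\begin{equation}\label{eleven}
\text{a tail beginning with $11$ is at most }\br{11}<0.646541 .
\end{equation}
Second, a tail beginning with $111$ has the form $(2+s)/(3+2s)$. Unless it begins with $11112$ or $11113$, we have $s<2/3$. Hence
\begin{equation}\label{ones}
\text{a tail beginning with $111$, but not with $11112$ or $11113$, exceeds }8/13 .
\end{equation}

\begin{lemma}\label{four}
In $\Sigma$, the word $411$ is always preceded by $11$. Consequently, if a $4$ is at distance two from a digit $c\ge2$ on one side, then the tail following this $4$ on the other side begins with $1c'$ for some $c'\ge 2$. In particular, a tail that follows a digit $c\geq2$ and begins with $14$ lies in
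$$I=[\br{14122},\eta]\subset[0.824616,\ 0.829180].$$
\end{lemma}

\begin{proof}
If $411$ were preceded by $c1$ with $c\ge2$, some $\delta_n$ would be at least
$$(4+\br{122})(1+\br{1})>4.7018\cdot1.546693>7.27 .$$
The other assertions follow from this and Table \ref{tails}.
\end{proof}

\subsection{Large values and gluing}

The next lemma uses only the combinatorial conditions (a) and (b) of Lemma \ref{words}.

\begin{lemma}\label{large}
Suppose that $\omega$ satisfies \textup{(a)} and \textup{(b)} and that $\delta_n(\omega)\ge7.17$. Then either $\omega_{n-1}\omega_n\omega_{n+1}\omega_{n+2}=1221$ or, after reversing $\omega$ about the gap between the positions $n$ and $n+1$ if necessary, $\omega_n\omega_{n+1}\omega_{n+2}=411$.
\end{lemma}

\begin{proof}
All tails lie in $(1/6,6/7)$. Up to reversal, $\omega_n\omega_{n+1}$ is $22$ or $A1$. The cases not listed in the statement are excluded by the following bounds for $\delta_n$:
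$$\begin{array}{ll}
A1\text{ with }A\le3:&\frac{27}{7}\cdot\frac{13}{7}<7.17,\\[3pt]
41c\text{ with }c\ge2:&\frac{34}{7}\cdot\frac{19}{13}<7.17,\\[3pt]
51,\text{ which is followed by $41$ or $51$}:&\frac{41}{7}\cdot\frac{11}{9}<7.17,\\[3pt]
22\text{ next to a third }2:&\frac52\cdot\frac{20}{7}<7.17.
\end{array}$$
\end{proof}

To pass from $\cG$ to $\cD$ we concatenate central blocks in the usual way; compare \cite[Chapter 3]{CF}.

\begin{lemma}\label{glue}
Suppose that $\omega$ satisfies \textup{(a)} and \textup{(b)}, contains neither $411$ nor $114$, contains $22$ only finitely many times, and has infinitely many $5$'s in each direction. If $\omega$ is extremal for $t\ge7.17$, then $t\in\cD$.
\end{lemma}

\begin{proof}
Choose $l_k,r_k\to\infty$ with $\omega_{-l_k}=\omega_{r_k}=5$. Concatenate the blocks $\omega_{-l_k+1}\dots\omega_{r_k}$ for $k\ge1$, and extend the result to the left by repeating the first block. Every word of length three in the new sequence $\tilde\omega$ occurs in $\omega$. By Lemma \ref{large}, $\delta_n(\tilde\omega)<7.17$ unless $\tilde\omega_n\tilde\omega_{n+1}=22$.

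The occurrences of $22$ stay at bounded distance from the centers of the blocks. So the values at these positions converge, as $k\to\infty$, to the corresponding values of $\omega$. Therefore $\limsup_{n\to\infty}\delta_n(\tilde\omega)=t$.
\end{proof}

\section{Sequences with value between $7.26$ and $7.27$}

Define
$$P(x)=[2;1,1,1,1,2,2,2+x]=\frac{196+81x}{75+31x}$$
and
$$Q(y)=[2;1,3,1,1,2,1,3+y]=\frac{331+89y}{119+32y}.$$
Both functions are decreasing, and $P(\eta)Q(\eta)=\mu_2$. This section is devoted to the following proposition, on which both theorems rest.

\begin{proposition}\label{fundamental}
Let $\omega$ be extremal for some $t\in[7.26,7.27]$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] $t\le\nu_1$.
\item[(ii)] $\mu_1\le t\le7.268583$.
\item[(iii)] $t>7.2686$.
\item[(iv)] The two factors of $\delta_0(\omega)$ are $P(x)$ and $Q(y)$, where $x,y\le\eta$ are tails of $\omega$ following a $2$ and a $3$ respectively. In this case $t\ge\mu_2$.
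\end{itemize}
\end{proposition}

Fix $\omega$ and $t$ as in the statement, and note that $\omega\in\Sigma$.

\subsection{The central word}

Suppose first that $\omega_0\omega_1\omega_2=411$. By Lemma \ref{words}(c), the tail following $\omega_1$ begins with $113$ or $114$, so it is at most $0.561611$. By Lemma \ref{four}, the tail to the left of $\omega_0$ begins with $11$. Thus \eqref{eleven} gives
$$t\le4.646541\cdot1.561611<7.2561,$$
a contradiction. The reversed case is the same. Lemma \ref{large} now shows that
$$t=(2+p)(2+r),$$
where the tails $p$ and $r$ each follow a $2$ and begin with $1$. After reversing $\omega$ if necessary, we may assume $p\le r$.

\begin{lemma}\label{central}
The tail $r$ begins with $13$, and $p$ begins with $11112$ or $11113$.
\end{lemma}

\begin{proof}
Neither tail begins with $15$ or $114$.

Suppose that $r$ begins with $14$, so that $r\in I$ by Lemma \ref{four}. If $p$ begins with $113$, then
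$$t\le2.561611\cdot2.829180<7.2473 .$$
Otherwise $p\ge0.575093$, and
$$t\ge2.575093\cdot2.824616>7.2736 .$$

Suppose next that $r$ begins with $11$ or $12$. If $p$ begins with $11$, then
$$t\le2.646541\cdot2.738848<7.2485 .$$
Otherwise both tails begin with $12$, and $t\ge2.7018^2>7.29$.

Hence $r$ begins with $13$. If $p$ begins with $112$ or $113$, then
$$t\le2.587613\cdot2.792926<7.2271 .$$
If $p>8/13$, then
$$t>\tfrac{34}{13}\cdot2.780593>7.2723 .$$
By \eqref{ones}, only the two stated possibilities for $p$ remain.
\end{proof}

\subsection{The next digits}

Write $2+r=3-1/(4+s)$, where $s$ is the tail following the digit $3$ of $r$. Table \ref{tails}, \eqref{eleven} and \eqref{ones} give the following ranges for $2+r$:
$$\begin{array}{l|l}
r\text{ begins with}&2+r\text{ lies in}\\ \hline
13113&[2.780593,\ 2.780780]\\
13112&[2.781425,\ 2.782022]\\
13111&[2.783034,\ 2.784787]\\
131c,\ c\ge2&[2.787315,\ 3)
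\end{array}$$
We multiply these by the three ranges for $2+p$ in Table \ref{tails}. The resulting bounds for $t$ are listed in Table \ref{products}.

\begin{table}[ht]
\small
$$\begin{array}{l|c|c|c|c}
p\ \backslash\ r&13113&13112&13111&131c,\ c\ge2\\ \hline
11113&\le\nu_1&\le\nu_1&[\mu_1,\ 7.2673]&>7.27\\
111121&[7.2619,\ 7.2685]&[7.2619,\ 7.2685]&\text{case A}&>7.27\\
111122&[7.2663,\ 7.2677]&\text{case B}&>7.27&>7.27
\end{array}$$
\caption{Bounds for $t$ according to the beginnings of $p$ and $r$.}\label{products}
\end{table}

The entries $\nu_1$ and $\mu_1$ come from the exact endpoints in Table \ref{tails}. Indeed, in the first two entries of the first row we have $p\le\br{11113113}$ and $r\le\br{131122}$. In the third we have $p\ge\br{11113}$ and $r\ge\br{1311113}$.

Outside the cases A and B, each entry either is impossible or gives (i) or (ii). In both remaining cases, the same multiplication shows that $t>7.2683>\mu_1$.

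\subsection{Case A}

Here $p$ begins with $111121$ and $r$ begins with $13111$. Let $u$ be the tail after this initial word of $p$. Then
$$2+p=\frac{47+34u}{18+13u},$$
which is increasing in $u$. By Lemma \ref{words}(b), $u$ does not begin with $5$.

If $u$ begins with a digit at most $3$, then $u\ge\br{3}>0.261152$. So $2+p>2.611789$ and
$$t>2.611789\cdot2.783034>7.2686 .$$

If $s$ does not begin with $11113$, then $s\ge0.611664$. So $2+r>2.783158$ and
$$t>2.611664\cdot2.783158>7.2686 .$$

It remains to consider the case where $u$ begins with $4$ and $s$ begins with $11113$. This $4$ is preceded by $21$. By Lemma \ref{four}, $u\le1/4.7018<0.212685$, and so $2+p<2.611681$. Also $s\le0.609621$, and so $2+r<2.783063$. Therefore
$$t<2.611681\cdot2.783063<7.2685 .$$

Thus (ii) or (iii) holds in case A.

\subsection{Case B and end of the proof of Proposition \ref{fundamental}}

Here $p$ begins with $111122$ and $r$ begins with $13112$. Let $u$ and $w$ be the tails after these words. Both follow a $2$, and
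$$2+p=\frac{81+34u}{31+13u},\qquad 2+r=\frac{64+25w}{23+9w}.$$
The first function is increasing and the second is decreasing.

If $u$ does not begin with $21$, then $u\ge0.412386$. So $2+p>2.613269$ and
$$t>2.613269\cdot2.781425>7.2686 .$$

If $w$ begins with neither $13$ nor $14$, then $w\le0.738848$. So $2+r>2.781525$ and
$$t>2.613223\cdot2.781525>7.2686 .$$

If $u$ begins with $21$ and $w$ begins with $14$, then $u\le0.390970$, and $w\ge0.824616$ by Lemma \ref{four}. Hence
$$t<2.613253\cdot2.781431<7.268583 .$$

Finally, suppose that $u$ begins with $21$ and $w$ begins with $13$. Write $u=[0;2+x]$ and $w=[0;1,3+y]$. Then $2+p=P(x)$ and $2+r=Q(y)$. The tails $x$ and $y$ follow a $2$ and a $3$, so $x,y\le\eta$ and $t\ge P(\eta)Q(\eta)=\mu_2$. This is (iv), and the proposition is proved. \qed

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{teo1}}

Let $t\in\cG\cap[7.26,7.27]$. By Lemma \ref{extremal} and Proposition \ref{fundamental}, we have $t\le\nu_1$, or $\mu_1\le t\le7.268583$, or $t\ge\mu_2$. So the two intervals of the theorem are disjoint from $\cG$.

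It remains to show that $\nu_1,\mu_1,\mu_2\in\cD$. Take the sequences with $\omega_0\omega_1=22$ whose two tails, read away from the center, are
$$\begin{array}{lll}
\text{for }\nu_1:&11113113\,14\,\overline{15}&\text{and}\quad 131122\,14\,\overline{15},\\
\text{for }\mu_1:&11113\,14\,\overline{15}&\text{and}\quad 1311113\,14\,\overline{15},\\
\text{for }\mu_2:&1111222\,14\,\overline{15}&\text{and}\quad 1311213\,14\,\overline{15}.
\end{array}$$
Their values $\delta_0$ are $\nu_1$, $\mu_1$ and $\mu_2$. All three satisfy the combinatorial hypotheses of Lemma \ref{glue}.

By Lemma \ref{large}, $\delta_n<7.17$ except at occurrences of $1221$. The only such occurrence away from the center lies in the second tail of the first sequence. Its value is
$$[2;1,1,3,1,2,\dots]\cdot(2+\eta)<2.57\cdot2.83,$$
and more precisely it is less than $2.561\cdot2.8292<7.25$, because $[2;1,1,3,1,2,\dots]<[2;1,1,3,1,2]=64/25$. Hence the three sequences are extremal, and Lemma \ref{glue} applies. \qed

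\subsection{Proof of Theorem \ref{teo2}}

Let $K\subset I$ be the Cantor set of the numbers
$$z=[0;1,4,1,5,B_1,B_2,\dots],\qquad B_i\in\{15,\ 1415\},$$
and put $\tau(z)=P(z)Q(z)$. We will show that $\tau(K)\subset\partial\cD\cap\partial\cG$.

A direct computation gives
$$(\log P)'(x)=\frac{-1}{(196+81x)(75+31x)},\qquad(\log Q)'(y)=\frac{-1}{(331+89y)(119+32y)}.$$
On $[0,\eta]$ the two denominators are at most $26502$ and $58912$. On $I$ they are at least $26427$ and $58793$. With $C=26502$, we therefore have
\begin{equation}\label{deriv}
1\le-C(\log P)'\le1.003,\qquad0.449\le-C(\log Q)'\le0.451\qquad\text{on }I.
\end{equation}
Since $I$ has length less than $0.004564$, it follows that
\begin{equation}\label{near}
\tau(I)\subset[\mu_2,\ \mu_2+2\cdot10^{-6}].
\end{equation}
On the other hand, if $x,y\le\eta$ and $\min\{x,y\}\le0.792926$, then
\begin{equation}\label{far}
P(x)Q(y)\ge\mu_2\exp\Big(\frac{0.03625}{58912}\Big)>\mu_2+4\cdot10^{-6}.
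\end{equation}

For $z\in K$, consider the sequence for which the two factors of $\delta_0$ are $P(z)$ and $Q(z)$. Its only occurrence of $1221$ is the central one, and it satisfies the combinatorial hypotheses of Lemma \ref{glue}. By Lemma \ref{large} it is extremal. Thus it belongs to $\Sigma$, and
\begin{equation}\label{inD}
\tau(K)\subset\cD .
\end{equation}

\subsubsection{Separation at every scale}

Call $V$ a \emph{prefix} if it is an initial word, of positive even length, of the expansion of an element of $K$. A prefix is a concatenation of the words $14$ and $15$.

Let $q$ and $q'$ be the denominators of the last two convergents of $[0;V]$, so that $q'/q<1/4$. Let $\psi_V(s)$ be the continued fraction with initial word $V$ and tail $s$. Then
\begin{equation}\label{psi}
\psi_V(\xi)-\psi_V(s)=\frac{\xi-s}{(q+q's)(q+q'\xi)}.
\end{equation}
We rescale the values near $\tau(\psi_V(\xi))$ by the increasing function
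$$\Phi_V(t)=C\,(q+q'\xi)^2\log\frac{t}{\tau(\psi_V(\xi))}.$$

\begin{lemma}\label{separation}
Let $V$ be a prefix. Let $x=\psi_V(s)$ and $y=\psi_V(s')$ be tails of a sequence in $\Sigma$, each following a $2$ or a $3$, and put $t=P(x)Q(y)$.
\begin{itemize}
\item If $s$ and $s'$ both begin with $15$, then $0\le\Phi_V(t)<0.001$. Otherwise $\Phi_V(t)>0.011$.
\item If $s$ and $s'$ both begin with $14$, then $\Phi_V(t)>0.036$.
\item If $V$ ends with $5$, and $s$ and $s'$ do not both begin with $14$, then $\Phi_V(t)<0.032$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas \ref{words}(b) and \ref{four}, each of $s$ and $s'$ begins with $12$, $13$, $14$ or $15$. Only $14$ and $15$ are possible when $V$ ends with $5$. The same lemmas give
$$\begin{array}{ll}
0\le\xi-s\le0.00064&\text{if $s$ begins with }15,\\
0.0249\le\xi-s\le0.0295&\text{if $s$ begins with }14,\\
0.06\le\xi-s&\text{if $s$ begins with $12$ or }13,
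\end{array}$$
and likewise for $s'$.

Since $s,s'\in[0.7,\xi]$ and $q'/q<1/4$, the quotients $(q+q'\xi)/(q+q's)$ and $(q+q'\xi)/(q+q's')$ lie in $[1,1.033]$. Moreover, $x$, $y$ and $\psi_V(\xi)$ belong to $I$. By \eqref{deriv}, \eqref{psi} and the mean value theorem,
$$\Phi_V(t)=\alpha(\xi-s)+\beta(\xi-s')$$
for some $\alpha\in[1,1.04]$ and $\beta\in[0.449,0.47]$. The four estimates now follow from
\begin{align*}
1.51\cdot0.00064&<0.001,& 0.449\cdot0.0249&>0.011,\\
1.449\cdot0.0249&>0.036,& 1.04\cdot0.0295+0.47\cdot0.00064&<0.032.\qedhere
\end{align*}
\end{proof}

For a prefix $V$, let $J_V$ be the convex hull of $\{\tau(z):z\in K\text{ begins with }V\}$. The next lemma says that a value in $J_V$ forces the word $V$ on both sides.

\begin{lemma}\label{forced}
If $\omega$ is extremal for some $t\in J_V$, then $\omega$ is as in Proposition \ref{fundamental}\textup{(iv)}, and both $x$ and $y$ begin with $V$.
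\end{lemma}

\begin{proof}
We argue by induction on the length of $V$. Let $V=14$. By \eqref{near}, $t$ lies in $[\mu_2,\mu_2+2\cdot10^{-6}]$, which excludes (i), (ii) and (iii) in Proposition \ref{fundamental}. By \eqref{far}, both $x$ and $y$ exceed $0.792926$. Hence they begin with $14$.

Assume the statement for $V$, and write $x=\psi_V(s)$ and $y=\psi_V(s')$. Lemma \ref{separation} applies to $\omega$. It also applies to the sequences used for \eqref{inD}.

The latter show that $\Phi_V<0.001$ on $J_{V15}$. So if $t\in J_{V15}$, both $s$ and $s'$ begin with $15$.

If $V14$ is a prefix, then $V$ ends with $5$, and the same sequences show that $\Phi_V>0.036$ on $J_{V14}$. So if $t\in J_{V14}$, both $s$ and $s'$ begin with $14$.
\end{proof}

\subsubsection{End of the proof}

Let $V$ be a prefix ending with $5$. Both $V15$ and $V14$ are prefixes, so the interval $J_V$ contains points with $\Phi_V<0.001$ and points with $\Phi_V>0.036$. Hence it contains the interval
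$$\{t:0.001<\Phi_V(t)<0.011\}.$$
By Lemmas \ref{extremal}, \ref{forced} and \ref{separation}, this interval is disjoint from $\cG$.

Every $z\in K$ has arbitrarily long prefixes ending with $5$, and the corresponding intervals $J_V$ shrink to $\tau(z)$. So $\tau(z)$ is a limit of points outside $\cG$. Together with \eqref{inD} and $\cD\subset\cG$, this gives
$$\tau(K)\subset\partial\cD\cap\partial\cG .$$

Finally, we estimate the dimension. The set $K$ is the image under $\psi_{1415}$ of the attractor of the two maps $\psi_{15}$ and $\psi_{1415}$. These maps send $[0.82,\xi]$ to disjoint subintervals of itself. On this interval,
$$\psi_{15}'(s)=\frac1{(6+s)^2}>\frac1{47},\qquad\psi_{1415}'(s)\ge\frac1{(5+\xi)^2(6+\xi)^2}>\frac1{1611}.$$
Since $47^{-1/8}+1611^{-1/8}>1.01$, the standard lower bound for attractors with disjoint pieces \cite[Proposition 9.7]{Fa} gives $HD(K)>1/8$.

The point $\eta=\max K$ corresponds to $B_i=15$ for all $i$. Each of its neighborhoods contains a bi-Lipschitz copy of $K$. By \eqref{deriv}, the map $\tau$ is decreasing and bi-Lipschitz on $I$, and $\tau(\eta)=\mu_2$. Therefore
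$$HD\big(\tau(K)\cap(\mu_2,\mu_2+\epsilon)\big)=HD(K)>\frac18$$
for every $\epsilon>0$. This finishes the proof of Theorem \ref{teo2}. In particular there are points outside $\cD$ to the right of $\mu_2$, which proves the corollary. \qed

\end{document}
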